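# The minimax risk of linear inverse problems over arbitrary convex sets and norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a linear form is estimated over a convex set, the minimax risk is given by a modulus of continuity, and a nearly minimax estimate is obtained by convex programming. We extend this theory to recovery of the whole signal in an arbitrary norm. A *stochastic modulus of continuity* determines the minimax risk within logarithmic factors for every convex compact signal set, sensing map and norm, under Gaussian, Poisson or discrete observations. For Gaussian observations and any centrally symmetric convex set, one convex program is minimax within a factor logarithmic in the dimension. In that setting we also find the exact worst-case order of the loss from using affine estimates of linear forms.

## 1. Introduction

### 1.1 The problem

Let $X\subset\mathbb R^n$ be nonempty, convex and compact. Let $A:\mathbb R^n\to\mathbb R^m$ be affine, let $B:\mathbb R^n\to\mathbb R^\nu$ be linear, and let $\|\cdot\|$ be a norm on $\mathbb R^\nu$ with dual unit ball $\mathcal B_*$. For an unknown $x\in X$ we observe a vector $Y_t$ with mean $\mu=Ax$, in one of the three basic schemes of Juditsky and Nemirovski [1].

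* **Gaussian:** $Y_t\sim N(\mu,I/t)$, with $t>0$.
* **Poisson:** the coordinates of $tY_t$ are independent Poisson$(t\mu_i)$, where $\mu\ge0$ and $\sum_i\mu_i\le1$.
* **Discrete:** $Y_t$ is the empirical distribution of $t$ independent draws from the probability vector $\mu$.

In the last two schemes, the *count schemes*, $t$ is a positive integer. The Poisson normalization loses nothing, since $t$ can be any integer bound on the expected total count. The minimax risk is
$$R(t)=\inf_{\hat w}\sup_{x\in X}\mathbb E\|\hat w(Y_t)-Bx\|.$$

We write $|\cdot|$ for the Euclidean norm and $C$ for absolute constants. Let $M$ be the least size of a set $\Lambda\subset\mathcal B_*$ with $\|w\|\le2\max_{\lambda\in\Lambda}\langle\lambda,w\rangle$ for all $w$. Always $M\le5^\nu$, and $M\le2\nu$ for the sup norm. Put
$$d=\min\{m,\log M\}.$$

### 1.2 Previous results

*Scalar targets.* For $\nu=1$, a two-point modulus of continuity determines the risk, and affine estimates are minimax within a constant factor. See Donoho and Liu [2], Donoho [3], Juditsky and Nemirovski [1], and Polyanskiy and Wu [4].

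*Loss matched to the observations.* When the loss is the natural distance of the experiment, metric entropy determines the risk [5, 6]. Neykov [7] proved this for all bounded convex sets under direct Gaussian observation and Euclidean loss.

*Structured problems.* For general $A$ and $B$ and Gaussian noise, Juditsky and Nemirovski [8, 9] proved that linear and polyhedral estimates are minimax within logarithmic factors when both $X$ and $\mathcal B_*$ are spectratopes. The paper [9] also treats certain diagonal problems. For direct observation and Euclidean loss, Neykov [10] covers certain type-2 bodies and the balls of sign- and permutation-invariant norms. These methods are computationally efficient.

*General problems.* Applying [1] to every $\lambda\in\Lambda$ and taking a union bound loses a factor $\sqrt{\log M}$ in the Gaussian scheme, which is of order $\sqrt\nu$ for Euclidean loss. The general theory of Chen et al. [11] determines the sample complexity of convex model classes up to polynomial factors.

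To my knowledge, no characterization within logarithmic factors was known for general $X$, $A$ and $B$, even for Gaussian noise and Euclidean loss.

### 1.3 New results

The function $K_{t,\mu}(a)=\log\mathbb E e^{\langle a,Y_t\rangle}$ equals, in the three schemes,
$$\langle a,\mu\rangle+\frac{|a|^2}{2t},\qquad \sum_i\mu_i\,t(e^{a_i/t}-1),\qquad t\log\sum_i\mu_ie^{a_i/t}.$$
We use these formulas for all real $t>0$. A *prior* is a finitely supported probability measure on $X$.

**Definition.** A prior $\pi$ with mean $\bar x$ is *$t$-quiet* if its signal fluctuates no more than the noise at $\bar x$:
$$\log\mathbb E_\pi e^{\langle a,Ax\rangle}\le K_{t,A\bar x}(a)\quad\text{for all }a\in\mathbb R^m.\tag{1}$$
The *spread* of a prior is $S(\pi)=\mathbb E_\pi\|B(x-\bar x)\|$. The *stochastic modulus of continuity* is
$$\Omega(t)=\sup\{S(\pi):\pi\text{ is }t\text{-quiet}\}.$$

In the Gaussian scheme, (1) says that $Ax$ is sub-Gaussian with variance proxy $1/t$. For fixed $\bar x$, both the objective and the constraints are linear in $\pi$. For $\nu=1$, $\Omega$ is equivalent to the two-point modulus (Section 2).

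**Theorem 1 (the minimax risk).** For all $X$, $A$, $B$ and $\|\cdot\|$,
$$\frac{\Omega(t)}{C\log(2+d)}\le R(t)\le\begin{cases}C\log(2m)\,\Omega(t)&\text{in the Gaussian scheme,}\\ C\log^3(2mt)\,\Omega(t)&\text{in the count schemes.}\end{cases}$$

For symmetric sets the upper bound loses only a constant, and a convex program attains it. To state this, write $Y=Ax+\xi$ with $\xi\sim N(0,I/t)$. The best risk for estimating all linear forms simultaneously by affine functions $\varphi_\lambda$ is
$$R_{\rm aff}=\inf_{(\varphi_\lambda)}\ \sup_{x\in X}\ \mathbb E\sup_{\lambda\in\mathcal B_*}|\varphi_\lambda(Y)-\langle\lambda,Bx\rangle|.$$
Also define the "bias plus Gaussian width"
$$W=\inf_{(h_\lambda)}\Big[\sup_{\lambda\in\mathcal B_*,\,x\in X}|\langle\lambda,Bx\rangle-\langle h_\lambda,Ax\rangle|+\mathbb E\sup_{\lambda\in\mathcal B_*}|\langle h_\lambda,\xi\rangle|\Big].$$

**Theorem 2 (convex programming is nearly minimax).** In the Gaussian scheme, let $X=-X$ and let $A$ be linear.

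(a) There is a matrix $H$ such that any
$$\hat x\in\operatorname*{argmin}_{z\in X}\|H^T(Y-Az)\|_\infty$$
satisfies
$$\mathbb P\{\|B(\hat x-x)\|>20u\,\Omega(t)\}\le e^{-u^2}\qquad(u\ge1,\ x\in X).$$
This holds for every noise with $\mathbb Ee^{\langle a,\xi\rangle}\le e^{|a|^2/(2t)}$ for all $a$. In particular, $B\hat x$ has risk at most $C\log(2+d)R(t)$.

(b) We have $R_{\rm aff}\le W\le22\,\Omega(t)\le CR_{\rm aff}$. Consequently
$$\frac{W}{C\log(2+d)}\le R(t)\le CW.$$

(c) For sup-norm loss, minimizing the convex function
$$G\mapsto\max_{x\in X}\|(B-G^TA)x\|_\infty+\mathbb E\|G^T\xi\|_\infty$$
over $m\times\nu$ matrices gives a linear estimate $G^TY$ with risk at most $C\log\log(16\nu)\,R(t)$.

The estimate in (a) is the polyhedral estimate of [9], except that the columns of $H$ need not share the error probability equally. Part (a) improves the union-bound factor $\sqrt\nu$ to order $\log\nu$. Part (c) improves $\sqrt{\log\nu}$ to order $\log\log\nu$.

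**Theorem 3 (sharpness).** For every integer $L\ge2$ there is a Gaussian problem with $X=-X$, $A=I$ and sup-norm loss such that
$$m\le e^{CL},\qquad\log\nu\le e^{CL},\qquad\Omega(1)\ge L,\qquad R(1)\le16.$$

Thus $\log(2+d)$ is the correct order in the lower bound of Theorem 1. It is also the exact worst-case order of $R_{\rm aff}/R$ over symmetric sets, and $\log\log\nu$ in Theorem 2(c) is optimal.

Two further extensions of Theorem 2 are impossible.

**Proposition 4.** Consider Gaussian noise and Euclidean loss.

(a) For nonsymmetric $X$, the ratio $R_{\rm aff}/R$ can be at least $\nu^{1/4}/6$, for arbitrarily large $\nu$.

(b) Let $A=B=I$ and let $n$ be large. Any algorithm that accesses $X$ through at most $e^{\sqrt n}$ separation-oracle queries has risk at least $n^{1/4}/3$ on some symmetric convex body with $R(1)\le2$.

So the design of $H$, which may have exponentially many columns, cannot be made efficient for all sets given by an oracle. I do not know whether the logarithms in the upper bounds of Theorem 1 are needed.

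### 1.4 Method

The lower bound repeatedly replaces the signal by its posterior mean. Convexity keeps the new signal in $X$, and quietness halves a bound on its information content at each step. The upper bound uses logarithmically many batches of data to split an arbitrary prior into nearly quiet pieces.

Several ingredients have precedents. The duality (2) below is that of Bobkov and Götze [12]. Splitting a measure into simple pieces at a cost in information appears in work of Eldan [13] and El Alaoui and Montanari [14]. Our potential is a rate–distortion Lagrangian [15]. Lemma 8 uses exponential weights, as in Leung and Barron [16], and an information bound on selection bias, as in Russo and Zou [17].

## 2. Preliminaries

In the Gaussian and count schemes respectively, put
$$D(z\|\mu)=\tfrac12|z-\mu|^2,\qquad D(z\|\mu)=\sum_i\Big(z_i\log\frac{z_i}{\mu_i}-z_i+\mu_i\Big).$$
The Kullback–Leibler divergence between the laws of $Y_t$ with means $z$ and $\mu$ is $tD(z\|\mu)$. As a function of an admissible mean $z$, this is also the Legendre transform of $K_{t,\mu}$. For counts we use the elementary bounds (with $0/0=0$)
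$$\sum_i\frac{(z_i-\mu_i)^2}{2(z_i+\mu_i)}\le D(z\|\mu)\le\sum_i\frac{(z_i-\mu_i)^2}{\mu_i}.$$

For $x\sim\pi$ write $\bar\mu=A\bar x$. The Gibbs variational formula states that $\log\mathbb E_\pi e^f=\sup_{\pi'}\{\mathbb E_{\pi'}f-\mathrm{KL}(\pi'\|\pi)\}$. It shows that (1) is equivalent to
$$tD(\mathbb E_{\pi'}Ax\,\|\,\bar\mu)\le\mathrm{KL}(\pi'\|\pi)\quad\text{for all }\pi'\ll\pi.\tag{2}$$

For a random variable $U$ jointly distributed with $x$, write $x_U=\mathbb E[x\mid U]$ and $\mu_U=Ax_U$. Averaging (2) over the posteriors shows that a $t$-quiet prior satisfies
$$t\,\mathbb ED(\mu_U\|\bar\mu)\le I(x;U),\tag{3}$$
where $I$ denotes mutual information.

By (2), $\Omega$ is nonincreasing. Shrinking a prior toward its mean by a factor $\gamma\ge1$ divides its spread by $\gamma$. It divides the left side of (2) by at least $\gamma$, and by $\gamma^2$ in the Gaussian scheme. Hence
$$\Omega(t/\gamma)\le\gamma\,\Omega(t),\qquad\text{and}\qquad\Omega(t/\gamma^2)\le\gamma\,\Omega(t)\ \text{ in the Gaussian scheme}.\tag{4}$$

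**Lemma 5.** If $x,x'\in X$ and $\delta=D(Ax\|Ax')<\infty$, then
$$\|B(x-x')\|\le4R(t)(1+2t\delta),\qquad\|B(x-x')\|\le2\Omega(t)(1+2t\delta).$$
The second bound holds for all real $t>0$.

*Proof.* Replace $x$ by $x'+(x-x')/(1+2t\delta)$. By convexity, it suffices to prove the bounds $4R(t)$ and $2\Omega(t)$ when $t\delta\le1/2$.

By Pinsker's inequality, the two observation laws then have total variation distance at most $1/2$. Le Cam's two-point bound gives $R(t)\ge\|B(x-x')\|/4$.

Next let $\pi$ be uniform on $\{x,x'\}$, and let $\pi'$ have weights $(1\pm r)/2$. Then $\mathrm{KL}(\pi'\|\pi)\ge r^2/2$. Also $D(\mathbb E_{\pi'}Ax\|\bar\mu)\le r^2\delta$, directly in the Gaussian scheme and by the two elementary bounds for counts. So $\pi$ is $t$-quiet, and its spread is $\|B(x-x')\|/2$. ∎

For $\nu=1$, let $\omega=\sup\{|B(x-x')|:tD(Ax\|Ax')\le1/2\}$ be the two-point modulus. The proof above gives $\Omega(t)\ge\omega/2$. The same shrinking argument, combined with (3) for $U=\mathbf 1\{Bx\ge B\bar x\}$, gives $\Omega(t)\le(1+2\log2)\omega$.

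We also use two standard theorems.

* **Minimax theorem** [18]. Let $F(q,\pi)$ be convex and lower semicontinuous in $q$ on a compact convex set, and affine in $\pi$ on a convex set. Then $\min_q\sup_\pi F=\sup_\pi\min_qF$.
* **Talagrand's comparison theorem** [19]. If $\mathbb Ee^{\langle a,Z\rangle}\le e^{|a|^2/2}$ for all $a$, and $\xi\sim N(0,I)$, then $\mathbb E\sup_{h\in T}\langle h,Z\rangle\le C\,\mathbb E\sup_{h\in T}\langle h,\xi\rangle$ for every set $T$.

## 3. The lower bound in Theorem 1

Let $x\sim\pi$, where $\pi$ is $2t$-quiet. Let $U_0\in\Lambda$ maximize $\langle\lambda,B(x-\bar x)\rangle$, and put $x_0=\mathbb E[x\mid U_0]$. Then
$$S(\pi)\le2\,\mathbb E\langle U_0,B(x-\bar x)\rangle\le2\,\mathbb E\|B(x_0-\bar x)\|.\tag{5}$$

For $k\ge1$, let $U_k$ be a fresh observation of size $t$ generated from the signal $x_{k-1}$, and put
$$x_k=\mathbb E[x_{k-1}\mid U_k].$$
By convexity $x_k\in X$. The Markov property and induction give $x_k=\mathbb E[x\mid U_k]$.

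Put $\delta_k=t\,\mathbb ED(Ax_k\|\bar\mu)$. By (3) and data processing,
$$2\delta_k\le I(x;U_k)\le I(x_{k-1};U_k)\le\delta_{k-1}.\tag{6}$$
The last step bounds mutual information by the average divergence from the observation law at $\bar x$.

We claim that $\delta_0\le d$. By (3), $\delta_0\le\log M$. Expanding (1) at $a=0$ shows that the variance of $(Ax)_i$ is at most $1/(2t)$ in the Gaussian scheme and at most $\bar\mu_i/(2t)$ for counts. So Jensen's inequality gives $\delta_0\le t\,\mathbb ED(Ax\|\bar\mu)\le m$.

Each step moves the target by at most twice the minimax risk. Indeed, for any estimate $\hat w$, conditional Jensen gives
$$\mathbb E\|Bx_k-\hat w(U_k)\|\le\mathbb E\|Bx_{k-1}-\hat w(U_k)\|,$$
and the right side is at most the maximal risk of $\hat w$. Thus $\mathbb E\|B(x_{k-1}-x_k)\|\le2R(t)$.

Take $k=\lceil\log_2(2+d)\rceil$, so that $\delta_k\le1$ by (6). Lemma 5 gives $\mathbb E\|B(x_k-\bar x)\|\le12R(t)$. By (4) and (5),
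$$\Omega(t)\le2\,\Omega(2t)\le4(2k+12)R(t).\qquad∎$$

*Remark.* For Euclidean loss the increments $B(x_{j-1}-x_j)$ are orthogonal, because each has conditional mean zero given $U_j,U_{j+1},\dots$. Each has mean square at most $R_2^2$, the minimax mean squared error. Hence $\Omega(t)\le C\sqrt{\log(2+d)}\,R_2$. The estimate of Theorem 2(a) is therefore within a factor $C\sqrt{\log(2+d)}$ of minimax in root mean square.

## 4. The upper bounds in Theorem 1

### 4.1 Splitting a prior into quiet pieces

Let $\Phi(\mu)=|\mu|^2/2$ in the Gaussian scheme and $\Phi(\mu)=\sum_i\mu_i\log\mu_i$ for counts. For $x\sim\pi$ and a finite-valued $U$ jointly distributed with $x$, define
$$V(U)=\mathbb E\Phi(\mu_U)-\Phi(\bar\mu)=\mathbb ED(\mu_U\|\bar\mu),$$
$$J_\tau(U)=\tau V(U)-I(x;U),\qquad\Gamma_\tau(\pi)=\max_UJ_\tau(U).$$

To see that the maximum is attained, let $F(\pi)$ be $\tau\Phi(\bar\mu)$ plus the Shannon entropy of $\pi$. Then $J_\tau(U)=\mathbb EF(\pi_U)-F(\pi)$, where $\pi_U$ is the posterior. Since $F$ is continuous on a finite-dimensional simplex, Carathéodory's theorem and compactness apply. The potential $\Gamma_\tau$ is nonnegative and nondecreasing in $\tau$.

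Following any finite-valued $\theta$ by an optimal splitting of each posterior $\pi_\theta$ gives
$$J_\tau(\theta)+\mathbb E\,\Gamma_\tau(\pi_\theta)\le\Gamma_\tau(\pi).\tag{7}$$

**Lemma 6.** If $U$ attains $\Gamma_\tau(\pi)$, then $\pi_U$ is almost surely $\tau$-quiet.

*Proof.* By (7), $\Gamma_\tau(\pi_U)=0$ almost surely. So it suffices to show that $\Gamma_\tau(\pi)=0$ implies (2).

Given $\pi'\ll\pi$ and small $\varepsilon>0$, write $\pi=\varepsilon\pi'+(1-\varepsilon)\pi''$. Then $\mathrm{KL}(\pi''\|\pi)=O(\varepsilon^2)$. This two-valued splitting satisfies
$$0\ge J_\tau\ge\varepsilon\big[\tau D(\mathbb E_{\pi'}Ax\|\bar\mu)-\mathrm{KL}(\pi'\|\pi)\big]-O(\varepsilon^2).$$
Divide by $\varepsilon$ and let $\varepsilon\to0$. ∎

**Lemma 7.** Every prior satisfies $S(\pi)\le\Omega(\tau/2)\,(3+4\Gamma_\tau(\pi))$.

*Proof.* Let $U$ attain $\Gamma_{\tau/2}(\pi)$. By Lemma 6, $\mathbb E\|B(x-x_U)\|\le\Omega(\tau/2)$. Since $J_{\tau/2}(U)\ge0$, we have $\tau V(U)/2\le J_\tau(U)\le\Gamma_\tau(\pi)$. Lemma 5 now gives
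$$\mathbb E\|B(x_U-\bar x)\|\le2\Omega(\tau/2)(1+2\Gamma_\tau(\pi)).$$
Add the two bounds. ∎

### 4.2 Splitting from noisy data

The optimal $U$ uses the unknown signal. We show that data can imitate it at the price of a change in $\tau$.

In the Gaussian scheme set $\tilde\Phi=\Phi$, $\tilde D=D$ and $\kappa=1$. For counts, fix $\beta>0$ and $\kappa\ge1+\log(1+1/\beta)$, and set
$$\tilde\Phi(\mu)=\Phi(\mu+\beta\mathbf1),\qquad\tilde D(z\|\mu)=D(z+\beta\mathbf1\|\mu+\beta\mathbf1).$$
Define $\tilde V,\tilde J,\tilde\Gamma$ from $\tilde\Phi$. Attainment, monotonicity and (7) hold for them as before.

**Lemma 8.** Let $1/\tau'=1/\tau+\kappa/s$. For every prior $\pi$ there is a finite-valued randomized function $\theta$ of $Y_s$ such that
$$\tilde J_\tau(\theta)\ge\tilde\Gamma_{\tau'}(\pi).$$

*Proof.* **Step 1: a deterministic inequality.** Put $\psi_\tau(a)=\tau(e^{a/\tau}-1)$. In the Gaussian and count schemes respectively, define
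$$\Psi_\tau(a)=\langle a,\bar\mu\rangle+\frac{|a|^2}{2\tau},\qquad\Psi_\tau(a)=\sum_i\big[(\bar\mu_i+\beta)\psi_\tau(a_i)-\beta a_i\big].$$
For $z\in A(X)$,
$$\tau\tilde D(z\|\bar\mu)=\max_a\{\langle a,z\rangle-\Psi_\tau(a)\}.\tag{8}$$
The maximizer is $a=\tau(z-\bar\mu)$ in the Gaussian scheme. For counts it is $a_i=\tau\log\frac{z_i+\beta}{\bar\mu_i+\beta}\le\tau(\kappa-1)$.

Let $k_z(a)=\langle a,z\rangle+|a|^2/(2s)$ in the Gaussian scheme and $k_z(a)=\sum_iz_i\psi_s(a_i)$ for counts. This is affine in $z$, and $K_{s,z}\le k_z$. (In the discrete scheme use $\log y\le y-1$.) We claim that
$$k_z(a)-\Psi_{\tau'}(a)\le\tau\tilde D(z\|\bar\mu),\tag{9}$$
provided, for counts, that every $a_i\le\tau'(\kappa-1)$.

In the Gaussian scheme the left side equals $\langle a,z\rangle-\Psi_\tau(a)$, so (8) applies. For counts, (8) reduces the claim to $\Psi_\tau(\psi_s(a))\le\Psi_{\tau'}(a)$, with $\psi_s$ applied coordinatewise. Since $\psi_s(a)\ge a$, it suffices to prove the scalar inequality
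$$\psi_s(a)\le g(a):=\psi_\tau^{-1}(\psi_{\tau'}(a))\qquad\text{for }a\le\tau'(\kappa-1).$$
Here $g$ is well defined because $\psi_{\tau'}>-\tau'>-\tau$. Both sides vanish at $0$. With $h=a/\tau'$ and $\alpha=1-\tau'/\tau=\kappa\tau'/s$,
$$\psi_s'(a)=e^{\alpha h/\kappa},\qquad 1/g'(a)=1-\alpha+\alpha e^{-h}.$$
For $0\le h\le\kappa-1$ we have $1-e^{-h}\ge h/(1+h)\ge h/\kappa$, so $g'\ge\psi_s'$. For $h\le0$, convexity gives $1-\alpha+\alpha e^{-h}\ge e^{-\alpha h}\ge e^{-\alpha h/\kappa}$, so $g'\le\psi_s'$. Integrating from $0$ proves the scalar inequality, and hence (9).

**Step 2: the selection rule.** Let $U$ attain $\tilde\Gamma_{\tau'}(\pi)$, and let $q$ be its law. Let $a_u$ be the maximizer in (8) at level $\tau'$ for $z=\mu_u$. Set
$$\ell_u(y)=\langle a_u,y\rangle-\Psi_{\tau'}(a_u),\qquad f(y)=\log\sum_uq_ue^{\ell_u(y)}.$$
Since $\ell_u$ is affine, $\mathbb E\ell_U(Ax)=\tau'\tilde V(U)$. The Gibbs formula, applied conditionally on $x$, gives
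$$\tilde\Gamma_{\tau'}(\pi)=\mathbb E\ell_U(Ax)-I(x;U)\le\mathbb Ef(Ax).\tag{10}$$

Given $Y=Y_s$, draw $\theta$ from $\rho_Y(u)=q_ue^{\ell_u(Y)-f(Y)}$. Since $f$ is convex and $\mathbb E[Y\mid x]=Ax$,
$$\mathbb Ef(Ax)\le\mathbb Ef(Y)=\mathbb E\ell_\theta(Y)-\mathbb E\,\mathrm{KL}(\rho_Y\|q)\le\mathbb E\ell_\theta(Y)-I(\theta;Y).$$
By the Markov property, $I(\theta;Y)=I(\theta;x)+I(\theta;Y\mid x)$.

Apply the Gibbs formula to the law of $Y$ given $(x,\theta)$, relative to its law given $x$. After averaging,
$$\mathbb E\langle a_\theta,Y\rangle\le I(\theta;Y\mid x)+\mathbb Ek_{Ax}(a_\theta)=I(\theta;Y\mid x)+\mathbb Ek_{\mu_\theta}(a_\theta).$$
The conditional information terms cancel. Using (9), we obtain
$$\tilde\Gamma_{\tau'}(\pi)\le\mathbb E[k_{\mu_\theta}(a_\theta)-\Psi_{\tau'}(a_\theta)]-I(\theta;x)\le\tilde J_\tau(\theta).\qquad∎$$

**Lemma 9.** Put $\tau_j=s/(j\kappa)$. From $L$ conditionally independent observations of size $s$, one can form a finite-valued $\Theta$ with
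$$\mathbb E\,\tilde\Gamma_{\tau_{L+1}}(\pi_\Theta)\le2^{-L}\,\tilde\Gamma_{\tau_1}(\pi).$$

*Proof.* Let $\pi'$ be the posterior at the start of round $j$, given the earlier selections. If $\tilde\Gamma_{\tau_{j+1}}(\pi')\le\tilde\Gamma_{\tau_j}(\pi')/2$, select a constant. Otherwise apply Lemma 8 to $\pi'$ and the $j$th observation. By monotonicity and (7),
$$\mathbb E\,\tilde\Gamma_{\tau_{j+1}}(\pi'_\theta)\le\mathbb E\,\tilde\Gamma_{\tau_j}(\pi'_\theta)\le\tilde\Gamma_{\tau_j}(\pi')-\tilde\Gamma_{\tau_{j+1}}(\pi')\le\tfrac12\tilde\Gamma_{\tau_j}(\pi').$$
In both cases the expected potential is at least halved. Let $\Theta$ list the selections. ∎

### 4.3 Completion of the proof

Estimates with values in $B(X)$ form a weak-* compact convex subset of $L^\infty$. The risk at each $x$ is convex and lower semicontinuous on this set. By the minimax theorem, it suffices to bound the average risk of some such estimate for each prior $\pi$.

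We use $B\,\mathbb E[x\mid\Theta]$. Its average risk is $\mathbb ES(\pi_\Theta)$, and averaging out the auxiliary randomness cannot increase it.

**Gaussian scheme.** Let $L=\lceil\log_2(2m)\rceil$ and $s=t/(L+1)$. By sufficiency of the sample mean, we can generate from $Y_t$ a collection of $L+1$ independent observations of size $s$.

Let $\theta_0$ be a point of $A(\operatorname{supp}\pi)$ nearest to the first observation. Then $\mathbb E|Ax-\theta_0|^2\le4m/s$, so
$$\mathbb E\,\Gamma_s(\pi_{\theta_0})\le\frac s2\,\mathbb E|Ax-\mu_{\theta_0}|^2\le2m.$$
Apply Lemma 9 to $\pi_{\theta_0}$ and the remaining observations, and include $\theta_0$ in $\Theta$. This gives $\mathbb E\Gamma_\tau(\pi_\Theta)\le1$ for $\tau=t/(L+1)^2$. By Lemma 7 and (4),
$$R(t)\le7\,\Omega\Big(\frac{t}{2(L+1)^2}\Big)\le10(L+1)\,\Omega(t).$$

**Count schemes.** Take
$$L=\lceil\log_2(2mt)\rceil,\qquad\beta=(2mt)^{-2},\qquad\kappa=4L,\qquad\tau=\frac t{16L^3}.$$
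These satisfy $\kappa\ge1+\log(1+1/\beta)$.

The oscillation of $z\log z-(z+\beta)\log(z+\beta)$ on $[0,1]$ is $\int_0^1\log(1+\beta/z)\,dz\le2\sqrt\beta$. Hence $|V-\tilde V|\le1/t$. Also $-\log(m+1)\le\Phi\le0$ on $A(X)$, so $V\le\log(m+1)\le\min\{m,L\}$.

If $t<L$, then $\Gamma_\tau(\pi)\le\tau L\le1$, and we take $\Theta$ constant.

Otherwise, form $L$ independent batches of size $s=\lfloor t/L\rfloor\ge t/(2L)$, by sample splitting or Poisson thinning. Then $\tau\le\tau_{L+1}$ and $\tilde\Gamma_{\tau_1}(\pi)\le tm+1\le2^L$. Lemma 9 gives $\mathbb E\Gamma_\tau(\pi_\Theta)\le1+\tau/t\le2$.

In both cases, Lemma 7 and (4) give
$$R(t)\le11\,\Omega\Big(\frac t{32L^3}\Big)\le352L^3\,\Omega(t).\qquad∎$$

*Remark.* In the Gaussian scheme, $m$ entered only through the initial bounds on $\delta_0$ and $\Gamma_s$. Both are also at most $t\operatorname{diam}(A(X))^2$. So $m$ may be replaced in Theorem 1 by $\min\{m,1+t\operatorname{diam}(A(X))^2\}$. For classes of bounded diameter, the factors are logarithmic in the sample size, whatever the dimension.

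## 5. Proof of Theorem 2

Rescale $A$ so that $t=1$, and write $\Omega=\Omega(1)$. For a symmetric probability measure $q$ on the compact set $A(X)$, put
$$f_q(y)=\log\int e^{\langle h,y\rangle-|h|^2/2}\,q(dh).$$
This function is even and convex, and $f_q(0)\le0$.

**(a)** Given a prior $\pi$, let $\pi^s$ be its symmetrization. It has mean zero and spread $\mathbb E_\pi\|Bx\|$. Apply (10) to $\pi^s$ with $\tau'=1$. That inequality does not involve $s$ or $\tau$. Symmetrizing the resulting mixture, and using concavity of the logarithm, gives a symmetric $q$ with $\Gamma_1(\pi^s)\le\mathbb E_\pi f_q(Ax)$. By Lemma 7 and (4),
$$\min_q\ \mathbb E_\pi\big[\|Bx\|-\sqrt2\,\Omega\,(3+4f_q(Ax))\big]\le0.$$
The expression is affine in $\pi$, and convex and weakly continuous in $q$. The minimax theorem therefore gives a single $q$ such that
$$\|Bx\|\le\sqrt2\,\Omega\,(3+4f_q(Ax))\quad\text{for all }x\in X.\tag{11}$$

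Let $p$ be the seminorm with unit ball $\{f_q\le1\}$. Using a fine finite net of the polar of this ball, choose $H$ with
$$\|H^Ty\|_\infty\le p(y)\le1.01\,\|H^Ty\|_\infty.$$
Apply (11) to $x/\max\{1,p(Ax)\}\in X$. Since $7\sqrt2\cdot1.01<10$,
$$\|Bx\|\le10\,\Omega\max\{1,\|H^TAx\|_\infty\}\quad\text{for all }x\in X.\tag{12}$$

For $u\ge1$ and sub-Gaussian $\xi$ as in the statement, Jensen's inequality gives
$$\mathbb Ee^{u^2f_q(\xi/u)}\le\int\mathbb Ee^{u\langle h,\xi\rangle-u^2|h|^2/2}\,q(dh)\le1.$$
By Markov's inequality,
$$\mathbb P\{\|H^T\xi\|_\infty>u\}\le\mathbb P\{f_q(\xi/u)>1\}\le e^{-u^2}.\tag{13}$$

Now $z=(\hat x-x)/2$ belongs to $X$, and optimality of $\hat x$ gives $\|H^TAz\|_\infty\le\|H^T\xi\|_\infty$. So (12) yields
$$\|B(\hat x-x)\|\le20\,\Omega\max\{1,\|H^T\xi\|_\infty\}.$$
Together with (13) and Section 3, this proves (a).

**(b)** Let $T$ be $10\Omega$ times the symmetric convex hull of the columns of $H$. For $\lambda\in\mathcal B_*$, (12) gives
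$$\max_{x\in X}\min_{h\in T}\,[\langle\lambda,Bx\rangle-\langle h,Ax\rangle]\le10\,\Omega.$$
By the minimax theorem and symmetry of $X$, some $h_\lambda\in T$ has bias at most $10\Omega$ on all of $X$. By (13), $\mathbb E\|H^T\xi\|_\infty\le1.2$. Thus $W\le22\Omega$. The bound $R_{\rm aff}\le W$ is the triangle inequality.

Conversely, suppose the family $\varphi_\lambda(y)=\langle h_\lambda,y\rangle+c_\lambda$ has risk $r$. Jensen's inequality and the symmetry of $\xi$ give, respectively,
$$|\varphi_\lambda(Ax)-\langle\lambda,Bx\rangle|\le r\ \ (x\in X,\ \lambda\in\mathcal B_*),\qquad\mathbb E\sup_\lambda|\langle h_\lambda,\xi\rangle|\le r.\tag{14}$$
These two facts do not use symmetry of $X$. For a $1$-quiet prior, Talagrand's comparison theorem now gives
$$S(\pi)\le2r+\mathbb E\sup_\lambda|\langle h_\lambda,Ax-A\bar x\rangle|\le Cr.$$
Hence $\Omega\le CR_{\rm aff}$. The bounds on $R$ follow from (a) and Section 3.

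**(c)** The objective bounds the risk of $G^TY$. At $G=[h_{e_1},\dots,h_{e_\nu}]$ it is at most $22\Omega$. Apply Section 3 with $M\le2\nu$. ∎

## 6. Proof of Theorem 3

The signal encodes a path in a tree. Each step is hidden in the noise at its own level, but can be detected from the supports used at later levels.

**The tree and the codes.** Let $b$ be a large absolute integer and put $N_k=b^{L+k}$. The nodes at depth $k\le L$ form the set
$$\mathcal T_k=\prod_{j\le k}\{\pm1\}^{N_j},\qquad|\mathcal T_k|\le e^{2N_k}.$$
Write $v_j$ for the ancestor of $v$ at depth $j$, and $[N]=\{1,\dots,N\}$.

For integers $r\ge0$ put $\eta_r=16^{-r}$ and $Q_r=2\cdot16^r$, so that $\prod_{r'<r}Q_{r'}\le4^{r^2}$. Let $c_0\le1/2$ be the absolute constant in (17) below. Choose $b$ so that, for all $r\ge0$ and $L\ge2$,
$$c_0\eta_r^24^{-r^2}b^{2^r}\ge5,\qquad4L^2e^{-3N_1}\le1/L,\qquad L^7\sqrt{2/N_1}\le1.\tag{15}$$

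Call $(k,r)$ *admissible* if $j=k-2^r\ge1$. For each admissible pair, choose a code $c^{k,r}:\mathcal T_j\to[Q_r]^{N_k}$ in which the words of distinct nodes agree in at most $\eta_rN_k$ positions. A random code has this property with positive probability. Indeed, by Hoeffding's inequality each pair fails with probability at most $e^{-\eta_r^2N_k/2}\le e^{-5N_j}$, and there are at most $e^{4N_j}$ pairs.

**The problem.** Block $k$ of the signal has coordinate set $[N_k]\times\prod_{r:2^r<k}[Q_r]$. For $v=(v_{k-1},\sigma)\in\mathcal T_k$, let $a_v$ be the vector with entry $\sigma_i$ at coordinate
$$\big(i,\ (c^{k,r}(v_{k-2^r})_i)_r\big),\qquad i\in[N_k],$$
and zero elsewhere. Its support depends only on $v_{k-1}$. Define
$$X=\prod_{k=1}^L\operatorname{conv}\{a_v:v\in\mathcal T_k\},\qquad g_v(x)=\frac{\langle a_v,x_k\rangle}{N_k}\quad(v\in\mathcal T_k).$$
The set $X$ is symmetric, and $|g_v|\le1$ on $X$. Let the rows of $B$ be all forms $\sum_k\pm g_{v_k}$ with $v\in\mathcal T_L$. Then
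$$\|Bx\|_\infty=\max_{v\in\mathcal T_L}\sum_{k=1}^L|g_{v_k}(x)|.$$
Both $m\le LN_L4^{(1+\log_2L)^2}$ and $\log\nu\le L+2N_L$ are at most $e^{CL}$.

**The modulus is large.** Take $v$ uniform in $\mathcal T_L$ and $x=(a_{v_1},\dots,a_{v_L})$. Given $v_{k-1}$, block $k$ consists of independent signs on a fixed support. Successive conditioning gives $\mathbb Ex=0$ and $\mathbb Ee^{\langle h,x\rangle}\le e^{|h|^2/2}$. Since $\|Bx\|_\infty=L$, we have $\Omega(1)\ge L$.

**The risk is small.** Fix $x\in X$. Split the observation into independent copies $Y',Y''\sim N(x,2I)$.

For admissible $(k,r)$ and $u\in\mathcal T_j$, where $j=k-2^r$, define a set of coordinates in block $k$:
$$F_u=\{(i,(c_{r'})):\ c_{r'}=c^{k,r'}(u_{k-2^{r'}})_i\text{ for all }r'\ge r\}.$$
We suppress $(k,r)$ from this notation. We have $N_k\le|F_u|\le4^{r^2}N_k$. The support of $a_v$, for $v\in\mathcal T_k$, lies in $F_u$ if $v_j=u$. Otherwise it meets $F_u$ in at most $\eta_rN_k$ points.

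Write $x_k=\sum_vw_va_v$ as a convex combination, and let $w(u)$ be the total weight of the descendants of $u$. Put $e_u=N_k^{-1}\sum_{i\in F_u}x_i^2$. Then
$$e_u\le w(u)+\eta_r,\qquad|g_v(x)|\le\sqrt{e_u}\quad(v\in\mathcal T_k,\ v_j=u).\tag{16}$$
The first bound uses $x_i^2\le|x_i|$, and the second is Cauchy–Schwarz.

Let $\hat e_u=N_k^{-1}\sum_{i\in F_u}((Y_i')^2-2)$. Since $|x_k|^2\le N_k$, the standard Gaussian and chi-square tail bounds give
$$\mathbb P\{|\hat e_u-e_u|>\eta_r\}\le4\exp(-c_0\eta_r^24^{-r^2}N_k)\le4e^{-5N_j}.\tag{17}$$
There are at most $L^2$ admissible pairs. So by (15), the event $E$ that $|\hat e_u-e_u|\le\eta_r$ for all $k,r,u$ has probability at least $1-1/L$.

Whenever $\hat e_u>3\eta_r$, *mark* $u$ and all its ancestors. On $E$, such a node $u$ has $w(u)>\eta_r$ by (16). Each admissible pair therefore yields at most $16^r\le L^4$ such nodes, and at most $L^7$ nodes are marked in total.

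For a marked $v\in\mathcal T_k$, let $\hat g_v$ be $\langle a_v,Y_k''\rangle/N_k$ clipped to $[-1,1]$. For an unmarked node, put $\hat g_v=0$. Set
$$\Delta(x)=\max_{v\in\mathcal T_L}\sum_k|\hat g_{v_k}-g_{v_k}(x)|.$$
Conditionally on any $Y'$ for which $E$ holds, the total expected error over all marked nodes is at most $L^7\sqrt{2/N_1}\le1$.

On any path, the unmarked nodes form a final segment, starting at some depth $j_0\ge1$ if it is nonempty. The node at depth $j_0$ contributes at most $1$. If $2^r\le k-j_0<2^{r+1}$, then $u=v_{k-2^r}$ is unmarked. On $E$ this gives $e_u\le4\eta_r$, so $|g_{v_k}(x)|\le2\cdot4^{-r}$ by (16). The segment thus contributes at most
$$1+\sum_{r\ge0}2^r\cdot2\cdot4^{-r}=5.$$

Always $\Delta(x)\le2L$, so $\mathbb E\Delta(x)\le1+5+2=8$. If $\hat x$ minimizes $\Delta$ over $X$, then $\|B(\hat x-x)\|_\infty\le2\Delta(x)$. Hence $R(1)\le16$. ∎

## 7. Proof of Proposition 4

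**(a)** Let $\nu=t=k^2$ with $k\ge2$, and let
$$X=\{(\Sigma,z):z\in\mathbb R^\nu,\ zz^T\preceq\Sigma,\ \operatorname{tr}\Sigma\le1\}.$$
Take $B(\Sigma,z)=z$ and $A(\Sigma,z)=(\gamma\Sigma,z)$. Choose $\gamma$ so large that the rescaled first block $\hat\Sigma$ of the observation satisfies $\mathbb E\|\hat\Sigma-\Sigma\|_{\rm op}\le1/k$.

Let $P$ project onto the top $k$ eigenvectors of $\hat\Sigma$. By Weyl's inequality, $|(I-P)z|^2\le1/k+2\|\hat\Sigma-\Sigma\|_{\rm op}$. Applying $P$ to the second block gives mean squared error at most $3/k+k/t=4/k$. Thus $R(t)\le2\nu^{-1/4}$.

Suppose an affine family has risk $r<1$, and let $h_\lambda$ now denote its coefficients on the second block. The first part of (14), at the points $(uu^T,\pm u)$ with $|u|=1$, gives $|h_\lambda-\lambda|\le r$. Let $\xi_z$ be the noise in the second block. In the second part of (14), average out the remaining noise and choose $\lambda=\xi_z/|\xi_z|$. This gives $r\ge(1-r)\mathbb E|\xi_z|\ge(1-r)/2$. Hence $R_{\rm aff}\ge1/3$.

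**(b)** We hide a spike in a ball, as is customary in oracle lower bounds for convex bodies. Put $\rho=n^{1/4}/2$. For a unit vector $v$, let $X_v$ be the convex hull of the unit ball and $\pm\rho v$. The estimate $\langle v,Y\rangle v$ shows that $R(1)\le2$ on $X_v$.

Draw $v$ uniformly from the sphere. Run the algorithm with the unit-ball oracle, which separates an outside point $z$ by the normal $z/|z|$. Let $E$ be the event that some nonzero query or output $z$ satisfies $|\langle v,z\rangle|>|z|/\rho$.

If $Y\sim N(0,I)$ is independent of $v$, the spherical cap bound gives
$$\mathbb P_0(E)\le2(e^{\sqrt n}+1)e^{-n/(2\rho^2)}\le4e^{-\sqrt n}.$$
If instead $Y\sim N(\rho v,I)$, the likelihood ratio has second moment $e^{\rho^2}$. By Cauchy–Schwarz, $\mathbb P(E)\le(e^{\rho^2}\mathbb P_0(E))^{1/2}\to0$.

Let the oracle for $X_v$ return the unit-ball answer whenever that answer is valid. Outside $E$, the runs with the two oracles coincide, and the output is at distance at least $\sqrt{\rho^2-1}$ from $\rho v$. For large $n$, some $v$ therefore gives risk at least $n^{1/4}/3$. ∎
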